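\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\preccurlyeq}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\hX}{\widehat X}
\newcommand{\HL}{\ensuremath{\mathbf{H}_{\mathbf{Lip}}}}
\newcommand{\HC}{\ensuremath{\mathbf{H}_{\mathbf{Comp}}}}

\begin{document}
\title{On the complexity of simulating time-inhomogeneous jump-driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
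We determine the cost of simulating a $d$-dimensional SDE driven by a Brownian motion and a time-inhomogeneous Poisson random measure. The coefficients are Lipschitz in space, merely measurable in time and in the jump mark, possibly degenerate, and known only through point evaluations. We consider two tasks at accuracy $\delta$: sampling a path in Wasserstein distance, and computing the expectation of a Lipschitz path functional. For every compensator, the minimal cost of both tasks has exponent $2\max(1,\beta)$ in $1/\delta$, where $\beta$ is the Blumenthal--Getoor index. Every larger exponent is achieved at a cost polynomial in $d$. The obstruction for $\beta>1$ is the compensation of the large jumps. The exponent drops to $2$, for every $\beta$, if this compensation is known, if the noise is symmetric, or if the Brownian part dominates the jumps. The main tool is a method that simulates the small jumps instead of replacing them. After a small Gaussian perturbation arranged along a dyadic tree, the Euler--Peano scheme with all its jumps can be sampled with negligible error in total variation.

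\medskip\noindent\textbf{\textit{Keywords---}} stochastic differential equations with jumps; Poisson random measures; small jumps; multilevel Monte Carlo; information-based complexity
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the equation in $\RR^d$
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^t a(s,X_s)\,ds+\int_0^t b(s,X_s)\,dW_s+\int_0^t\!\int_E c(s,X_{s^-},z)\,\widetilde N(ds,dz),\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $E$ is a standard Borel space, $N$ is an independent Poisson random measure with intensity $\nu_s(dz)ds$, and $\widetilde N$ is its compensated version. We ask how many operations the best algorithm needs to sample $X$, or to compute $\EE[\Phi(X)]$ for a Lipschitz functional $\Phi$, with accuracy $\delta$.

\subsection{Motivation}

For diffusions, the multilevel Monte Carlo method of Heinrich and Giles \cite{heinrich,giles} computes $\EE[\Phi(X)]$ at cost $\delta^{-2}$ up to logarithms, and this exponent is optimal \cite{cdmr}. The method needs exact increments of the noise, shared between two discretisations.

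Equation \eqref{eq:sde} has no such increments. There may be infinitely many jumps in each time step, and the law of their sum changes with the state. Bossy and Maurer \cite{bm}, motivated by anomalous diffusion in turbulence, stress this difficulty. They also point out a second one. Unless $c$ has a product form, the compensator of the large jumps and the variance of the small jumps must be integrated anew at each step. We therefore count every operation, including those spent on such integrals.

\subsection{Approximation of jump-driven SDEs}

In this review $\beta$ is the Blumenthal--Getoor index, and subpolynomial factors are omitted.

\paragraph{Neglecting the small jumps.} For L\'evy-driven equations, where $c(t,x,z)=\sigma(x)z$, Dereich and Heidenreich \cite{dh} obtain the cost $\delta^{-2}$ for $\beta\le1$ and $\delta^{-2\beta/(2-\beta)}$ for $\beta>1$. For general $c$, truncation has been combined with a Monte Carlo estimate of the compensator, see for instance \cite{dwz}. Complexity bounds that are polynomial in the dimension are given in \cite{nns}.

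\paragraph{Gaussian substitution.} Asmussen and Rosi\'nski \cite{ar} replace the small jumps by a Brownian motion. The resulting schemes for L\'evy-driven equations were analysed by Fournier \cite{fournier} and, through Edgeworth expansions, by Zh\=ang \cite{zhang}. Under an ellipticity condition on the L\'evy measure, Dereich \cite{dereich} reaches the multilevel cost $\delta^{-6\beta/(4-\beta)}$ for $\beta\ge4/3$, and for all $\beta\geq1$ if there is no Brownian part. An improvement for functionals of a scalar L\'evy process is given in \cite{fgi}.

General jump coefficients are treated by Bally and Qin \cite{bq} and by Bossy and Maurer \cite{bm}. In dimension one, the $L^2$ estimate of \cite{bm} gives \emph{one path} of accuracy $\delta$ on the time grid from $\delta^{-2}$ steps and $\delta^{-2\beta}$ jumps, provided both integrals above are known exactly.

\paragraph{Lower bounds.} Lower bounds for the strong approximation of jump diffusions from finitely many evaluations of the noise can be found in \cite{pss}. We know of no earlier lower bound for sampling or quadrature that depends on $\beta$.

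\subsection{Plan of the paper and main techniques used}

Section \ref{sec:prelim} introduces the hypotheses, the cost model and the \emph{dithered Euler--Peano scheme}. This scheme freezes the coefficients at a position perturbed by Gaussian variables attached to the dyadic intervals. The arrangement is borrowed from the binary tree mechanism of differential privacy \cite{dnpr,css}. Each position involves logarithmically many perturbations, so they do not accumulate. Each jump enters logarithmically many perturbed sums, so a small jump cannot be detected from the output.

Section \ref{sec:sim} shows that such perturbed sums can be simulated from samples of the jump coefficient. We apply the Poisson estimator of an exponential \cite{wagner,bprf} to the L\'evy--Khintchine formula. This represents the law of an increment, without bias, as the mean of a random \emph{signed} distribution. We propagate these distributions by a Kalman filter with Edgeworth-type corrections, and prove that the densities of the perturbed sums stay positive outside a negligible set. The key estimate is relative to the current covariance, so no ellipticity is needed. Sampling from nearly positive signed kernels has been used, for a different purpose, in \cite{lbp}.

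Section \ref{sec:comp} deduces the upper bounds by multilevel Monte Carlo. It also proves the lower bound, which comes from the lattice structure of a compensated Poisson process.

\subsection{Summary of main results}

Let $\comp(\delta)$ be the minimal cost of either task. For every compensator, we prove in Corollary \ref{cor:exp} that
\begin{equation}\label{eq:main}
\limsup_{\delta\to0}\frac{\log\comp(\delta)}{\log(1/\delta)}=2\max(1,\beta).
\end{equation}
Thus for $\beta>1$ the complexity is essentially the \emph{square} of the number of jumps larger than $\delta$. For stable-like compensators, the upper and lower bounds agree up to a power of $\log(1/\delta)$. Although no integral of $c$ is available to the algorithm, the exponent $2\beta$ is smaller than those of \cite{dh,dereich} for every $\beta>1$.

If the compensation of the large jumps is known, or if the Brownian part dominates the jumps, the right-hand side of \eqref{eq:main} becomes $2$. The variance of the small jumps is never needed. For example, take the coefficient $\arctan(xz)$ studied in \cite{bm}, with any symmetric square-integrable L\'evy measure. Its solution can be treated at the same cost as a diffusion, up to logarithms.

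\subsection*{Notations}

\noindent$\bullet$ $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|_\infty$ is the supremum norm on $[0,T]$. Symmetric matrices are ordered as quadratic forms, and $|u|_\Sigma^2=u^\top\Sigma u$.

\noindent$\bullet$ $G$ is a standard Gaussian vector, $\gamma_V$ is the density of $\mathcal N(0,V)$, and $\gamma=\gamma_{\Id}$.

\noindent$\bullet$ $\mathcal W_1$ is the Wasserstein distance between laws of c\`adl\`ag paths for the norm $\|\cdot\|_\infty$.

\noindent$\bullet$ $x\lp y$ means $x\le Cy$, where $C$ depends only on $T$, and on $\kappa$ when \HC(b) below is assumed. In Section \ref{sec:sim} these constants are absolute. The letter $A$ denotes an absolute constant that may change from line to line.

\section{Preliminaries and scheme}\label{sec:prelim}

\subsection{The class of equations and the cost model}

We fix $T$, the $\sigma$-finite kernel $(\nu_t)$, and a measurable envelope $g:[0,T]\times E\to(0,\infty)$ with
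\begin{equation}\label{eq:g}
\int_E g(t,z)^2\,\nu_t(dz)\le1,\qquad t\in[0,T].
\end{equation}

\begin{hyp}[Lipschitz condition, \HL]
The coefficients are measurable and $|x_0|\le1$. The maps $a(t,\cdot)$ and $b(t,\cdot)$ are $1$-Lipschitz, with $|a(t,0)|\le1$ and $|b(t,0)|\le1$. The map $c(t,\cdot,z)$ is $g(t,z)$-Lipschitz, with $|c(t,0,z)|\le g(t,z)$.
\end{hyp}

Under \HL, equation \eqref{eq:sde} has a unique strong solution, and $\EE\|X\|_\infty^2\lp1$. The bounds by $1$ are a normalisation. Suppose only that they hold for $a$ and $b$ with a function $L(\cdot)\in L^2([0,T])$, and that $t\mapsto\int g^2d\nu_t$ is integrable, as in the well-posedness hypothesis of \cite{bm} with $p=2$. The deterministic clock $\int_0^t(1+L(s)^2+\int g^2d\nu_s)\,ds$ then reduces the equation to \HL, and it preserves the supremum norm.

We measure the jump activity by
\[
\lambda(\varepsilon)=\int_0^T\nu_t\big(g(t,\cdot)>\varepsilon\big)\,dt,\qquad
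q_\varepsilon(t)=1+\int_E\Big(g\wedge\frac{g^2}{\varepsilon}\Big)d\nu_t,\qquad
B(\varepsilon)=\int_0^Tq_\varepsilon(t)\,dt,
\]
and by the Blumenthal--Getoor index
\[
\beta=\limsup_{\varepsilon\to0}\frac{\log(1+\lambda(\varepsilon))}{\log(1/\varepsilon)}\in[0,2].
\]
Note that
\begin{equation}\label{eq:q}
\lambda(\varepsilon)\le T\varepsilon^{-2},\qquad q_\varepsilon\le1+\varepsilon^{-1},\qquad q_\varepsilon\le\max(1,\varepsilon'/\varepsilon)\,q_{\varepsilon'}.
\end{equation}

\paragraph{Cost model.} As in \cite{dereich}, we work in the real number model. Arithmetic operations, comparisons, elementary functions and uniform random numbers have unit cost. So does one evaluation of $a$, $b$ or $c$. Evaluating $\Phi$ on a step function with $m$ jumps costs $d(m+1)$.

The pair $(\nu,g)$ is known in the following sense. For an interval $I$ and $\varepsilon>0$, consider the three measures on $I\times E$
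\[
\one_{\{g>\varepsilon\}}\nu_t(dz)dt,\qquad g\one_{\{g>\varepsilon\}}\nu_t(dz)dt,\qquad g^2\one_{\{g\le\varepsilon\}}\nu_t(dz)dt.
\]
At unit cost we can compute their masses and sample from their normalisations. The same holds for $g\one_{\{g>\varepsilon\}}\nu_t(dz)$ at a fixed time. None of these operations involves $c$.

\paragraph{The two tasks.} A \emph{sampling} algorithm of accuracy $\delta$ returns a step function whose law is within $\mathcal W_1$-distance $\delta$ of the law of $X$. A \emph{quadrature} algorithm of accuracy $\delta$ estimates $\EE[\Phi(X)]$ with root mean square error at most $\delta$, for every measurable $\Phi$ that is $1$-Lipschitz for $\|\cdot\|_\infty$. In both cases the guarantee must hold for all data satisfying \HL. We write $\comp(\delta)$ for the infimum, over adaptive randomised algorithms, of the worst-case expected cost. Every statement about $\comp(\delta)$ applies to both tasks.

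We also consider the problem under an additional assumption.

\begin{hyp}[Tractable compensation, \HC]
One of the following holds.
\begin{itemize}
\item[(a)] The integrals $\int_I\int_{\{g>\varepsilon\}}c(t,x,z)\,\nu_t(dz)dt$ can be evaluated at unit cost.
\item[(b)] There is a known $\kappa$ such that $cc^\top(t,x,z)\le\kappa\,g(t,z)^2\,bb^\top(t,x)$ for all $(t,x,z)$.
\end{itemize}
\end{hyp}

Case (a) includes symmetric noise: if $\nu_t$ and $g$ are even in $z$ and $c$ is odd, the integrals vanish. Case (b) holds if $bb^\top$ is uniformly elliptic and $|c|\le g$. It requires no integral of $c$.

\subsection{The dithered Euler--Peano scheme}

Fix a bounded measurable weight $q:[0,T]\to[1,\infty)$, and set $B_I=\int_Iq$ and $B=B_{[0,T]}$. The dyadic intervals are the intervals $(kT2^{-i},(k+1)T2^{-i}]\subset(0,T]$. For each level $j\ge0$, take a Brownian motion $W^j$ and standard Gaussian vectors $G^j_I$ indexed by the dyadic intervals. All of them are $d$-dimensional and independent of each other and of $(W,N)$.

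At level $j$, put $R_j=2^{-j}$ and $t_k=kT4^{-j}$. Let $\mathcal D(t_k)$ be the partition of $(0,t_k]$ into maximal dyadic intervals. It has at most $2j+1$ elements. Define recursively
\begin{align*}
y^j_k&=Z^j_{t_k}+R_j\sum_{I\in\mathcal D(t_k)}G^j_I,\qquad\qquad Y^j_s=y^j_k\quad\text{for }s\in(t_k,t_{k+1}],\\
Z^j_t&=x_0+\int_0^ta(s,Y^j_s)\,ds+\int_0^tb(s,Y^j_s)\,dW_s+\int_0^t\!\int_Ec(s,Y^j_s,z)\,\widetilde N(ds,dz)
+R_j\int_0^t\sqrt{\frac{q(s)}{dB}}\,(1+|Y^j_s|)\,dW^j_s.
\end{align*}
No jump has been removed. The last term is a small extra noise, which will absorb the fluctuations caused by sampling the drift and the compensator. The output of the scheme is the step function
\[
\hX^j_t=y^j_k+\int_{(t_k,t]}\int_{\{g>R_j\}}c(s,y^j_k,z)\,N(ds,dz),\qquad t\in[t_k,t_{k+1})\cap[0,T].
\]
If $Z^j(I)$ denotes the increment of $Z^j$ over $I$, then
\begin{equation}\label{eq:readings}
y^j_k=x_0+R_j\sum_{I\in\mathcal D(t_k)}\big(R_j^{-1}Z^j(I)+G^j_I\big).
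\end{equation}
So the scheme sees the small jumps only through the noisy sums in brackets.

\begin{lemma}[\bf Strong convergence of the dithered scheme]\label{lem:strong}
Under \HL, uniformly in $q$,
\begin{gather*}
\EE\max_k(1+|y^j_k|)^2\lp d,\qquad \int_0^T\EE|X_s-Y^j_s|^2ds\lp d(j+1)^24^{-j},\\
\EE\|X-\hX^j\|_\infty^2\lp d^2(j+1)^24^{-j}.
\end{gather*}
\end{lemma}

The proof is a Gronwall argument and is given in Appendix \ref{app}.

\section{Simulation of noisy sums of small jumps}\label{sec:sim}

This section does not involve the SDE. Fix integers $D\ge1$ and $2\le K\le\ell$, and set
\begin{equation}\label{eq:theta}
\Lambda=2^{\ell/K},\qquad\theta=10^{-6}\Lambda^{-3}D^{-5}\ell^{-6}.
\end{equation}

\subsection{Main result}

A law on $\RR^D$ is \emph{elementary} if its Laplace transform is $\exp(\EE[\psi(\xi)])$, where the random function $\psi$ has one of two forms.
\begin{itemize}
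\item \emph{Jump type:} $\psi(\xi)=\sigma^{-2}(e^{\sigma v\cdot\xi}-1-\sigma v\cdot\xi)$, where $(\sigma,v)$ is random, $0<\sigma\le1$ and $|v|\le\theta$.
\item \emph{Gaussian type:} $\psi(\xi)=w\cdot\xi+\frac12\xi^\top\Gamma\xi$, where $(w,\Gamma)$ is random, $0\le\Gamma\le\theta^2\Id$ and $ww^\top\le\theta^2\Gamma$.
\end{itemize}
The first is the law of a compensated Poisson integral with L\'evy measure $\EE[\sigma^{-2}\delta_{\sigma v}]$, whose mass may be infinite. The second is $\mathcal N(\EE w,\EE\Gamma)$. An elementary law is specified only by a routine that samples $(\sigma,v)$ or $(w,\Gamma)$. Not even its covariance is assumed to be known.

A \emph{program} controls registers that contain vectors of $\RR^D$, which it cannot see. It starts with no register and issues instructions of two kinds.
\begin{itemize}
\item \textsc{Load}: create a register containing a fresh independent variable with a specified elementary law.
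\item \textsc{Add}: replace two registers by one register containing their sum.
\end{itemize}
After each instruction, the program receives a \emph{reading} of the new register: its content plus a fresh standard Gaussian vector. Each instruction, and the decision to stop, may depend measurably on a random seed and on all earlier readings. The \emph{transcript} consists of the seed and the readings.

The program is \emph{admissible} if, whatever the seed and the readings, it issues at most $2^{\ell/2}$ instructions, holds at most $\ell$ registers at a time, and includes each loaded variable in at most $\ell$ readings.

\begin{theorem}[\bf Simulation of the transcript]\label{thm:sim}
The transcript of an admissible program can be simulated with total variation error $\lp2^{-\ell/2}$. Given the past, each instruction uses on average at most one call to a sampling routine and $\lp\binom{D+K}{K}^A$ further operations.
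\end{theorem}

\subsection{Proofs preamble}

We use the parameters
\[
\varrho=3\sqrt{D\ell},\quad L_*=3\ell^{3/2},\quad L=9\Lambda D^{1/2}\ell^{3/2},\quad
L_i=L-2\varrho i,\quad\alpha_i=\frac{e^{i/(5\ell)}}{200\,\ell D^2L^2}\qquad(0\le i\le\ell).
\]
They satisfy $L_i\ge\Lambda L_*$ and $4DL\theta\le\alpha_0$. By the formula for the moments of $|G|^2$ and by Gaussian concentration,
\begin{equation}\label{eq:gauss}
(\EE|G|^{2K})^{1/(2K)}\le\sqrt{D+2K}\le\varrho,\qquad\PP(|G|>\varrho)\le4^{-\ell}.
\end{equation}

\paragraph{A norm on power series.} Let $f_k$ be a homogeneous polynomial of degree $k$ in $\xi$. Define $\|f_k\|$ as the infimum of $\sum_n|c_n|$ over all representations $f_k=\sum_nc_n\prod_{p\le k}(u_{n,p}\cdot\xi)$ with complex $c_n$ and real unit vectors $u_{n,p}$. For a formal power series $f=\sum_kf_k$, put
\[
\|f\|_{\rho}=\sum_k\rho^k\|f_k\|,\qquad [f]_K=\sum_{k\le K}f_k.
\]
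This is a Banach algebra norm. It increases with $\rho$, and it decreases when homogeneous parts are deleted. If $f$ is a polynomial, $M$ is a real contraction and $x,x'\in\RR^D$, then
\begin{equation}\label{eq:shift}
\|f(M\,\cdot+x+\mathrm ix')\|_\rho\le\|f\|_{\rho+|x|+|x'|},
\end{equation}
as one checks on a linear factor.

Call a smooth function $F:\RR^D\to\RR$ \emph{regular} if, for $0\le k\le2K$, its derivatives of order $k$ along any $k$ unit vectors are bounded by $2L_*^k$. Regularity is preserved by translation and by averaging. For regular $F$ and $\deg P\le2K$, we have $|P(\partial)F|\le2\|P\|_{L_*}$.

\begin{lemma}\label{lem:jet}
Let $P$ be a random polynomial of degree at most $2K$, and let $Z$ be a random vector. Define their weight and their symbol by
\[
\mathsf w=\EE\big[\|P\|_{\Lambda L_*}e^{\Lambda L_*|Z|}\big],\qquad f(\xi)=\EE\big[P(\xi)e^{\xi\cdot Z}\big].
\]
If $\mathsf w<\infty$ and $F$ is regular, then $\big|\EE[P(\partial)F(Z)]-[f]_K(\partial)F(0)\big|\le2^{1-\ell}\mathsf w$.
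\end{lemma}

\begin{proof}
It suffices to treat a deterministic $Z$ and a product $P$ of $k$ unit linear forms. If $k>K$, the difference is at most $2L_*^k$. If $k\le K$, Taylor's formula at order $K-k$ bounds it by $2L_*^{K+1}|Z|^{K+1-k}/(K+1-k)!$. Both bounds are at most $2\Lambda^{-K-1}(\Lambda L_*)^ke^{\Lambda L_*|Z|}$, and $\Lambda^K=2^\ell$.
\end{proof}

The next lemma uses the bound on the number of readings of each variable.

\begin{lemma}[\bf Smoothness of the future]\label{lem:smooth}
Fix the seed, the readings up to some moment, and an event concerning the final transcript. Let $H(x_1,\dots,x_n)$ be the probability of this event when an admissible program continues from the register contents $x_1,\dots,x_n$. Then $H$ is smooth. Every derivative of order $k\ge1$ along unit vectors, each belonging to a single register, is bounded by $(e\ell k)^{k/2}$.
\end{lemma}

\begin{proof}
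Shift the contents by $\zeta=(\zeta_1,\dots,\zeta_n)$. Let $\zeta^{(p)}$ be the sum of the $\zeta_i$ over the present registers that are included in the $p$-th future reading. It is determined by the earlier readings. If $G_p$ is the noise of that reading, a Gaussian change of measure gives
\[
H(x+\zeta)=\EE_x\Big[\one_{\rm event}\exp\sum_p\big(\zeta^{(p)}\cdot G_p-\tfrac12\zeta^{(p)}\cdot\zeta^{(p)}\big)\Big].
\]
The right-hand side is entire in $\zeta$. The modulus of the exponential is a likelihood ratio, which has mean one, multiplied by $\exp(\frac12\sum_p|\mathrm{Im}\,\zeta^{(p)}|^2)$. Each register is included in at most $\ell$ readings, so
\[
|H(x+\zeta)|\le\exp\Big(\frac\ell2\Big(\sum_i|\mathrm{Im}\,\zeta_i|\Big)^2\Big).
\]
Apply Cauchy's formula in the $k$ directions, on circles of radius $(\ell k)^{-1/2}$.
\end{proof}

\subsection{Construction of the signed filter}

The simulator never samples the content of a register. It stores a signed substitute for its conditional law.

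A \emph{state of depth} $i\le\ell$ is a triple $(m,\Sigma,r)$. Here $m\in\RR^D$, $0\le\Sigma\le2\Id$, and $r$ is a real polynomial with terms of degrees $2,\dots,K$ only, such that
\begin{equation}\label{eq:inv}
\|\partial_u^2r\|_{L_i}\le\alpha_i|u|_\Sigma^2\qquad\text{for all }u\in\RR^D.
\end{equation}
The state acts on functions by
\[
\Pi(F)=\EE\big[(P(\partial)F)(m+\Sigma^{1/2}G)\big],\qquad P=[e^r]_K.
\]
In particular $\Pi(1)=1$. A state of depth $i$ is also a state of every larger depth up to $\ell$.

We record some consequences of \eqref{eq:inv}. Write $\alpha=\alpha_i$ and $s=2D^2L^2\alpha$, so that $s\le1/(50\ell)$. Polarisation and scaling give $\|\partial_u\partial_{u'}r\|_{L_i}\le\alpha|u|_\Sigma|u'|_\Sigma$. If $f(0)=0$, Euler's identity gives $\|f\|_{L_i}\le L\sum_{p\le D}\|\partial_pf\|_{L_i}$. Applying this twice, we obtain $\|\partial_ur\|_{L_i}\le\sqrt{s\alpha}\,|u|_\Sigma$ and $\|r\|_{L_i}\le s$. Differentiating $e^r$ and truncating then yields
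\begin{equation}\label{eq:P}
\|P-1\|_{L_i}\le2s,\qquad\|\partial_uP\|_{L_i}\le e^s\sqrt{s\alpha}\,|u|_\Sigma,\qquad\|\partial_u^2P\|_{L_i}\le e^{2s}\alpha|u|_\Sigma^2.
\end{equation}

\begin{lemma}[\bf Loading]\label{lem:load}
Let $Z$ have an elementary law. With at most one call to its routine on average, one can generate a random state $\Pi$ of depth $0$ such that $|\EE[\Pi(F)]-\EE[F(Z)]|\lp2^{-\ell}$ for every regular $F$.
\end{lemma}

\begin{proof}
For the jump type, set $w=0$ and $\Gamma=vv^\top$. Put $\tau=DL\theta$, so that $4\tau\le\alpha_0\le1/(200\ell)$. For both types, the definition of $\psi$ gives
\[
\|\psi\|_L\le\tau,\qquad\|\partial_u\psi\|_L\le2\tau|u|_\Gamma,\qquad\big\|\partial_u^2\psi-|u|_\Gamma^2\big\|_L\le2\tau|u|_\Gamma^2.
\]
The series $\chi=\log(1+\psi)-w\cdot\xi-\frac12\xi^\top\Gamma\xi$ has no constant or linear term. Moreover
\[
\partial_u^2\chi=\frac{\partial_u^2\psi-|u|_\Gamma^2-\psi|u|_\Gamma^2}{1+\psi}-\frac{(\partial_u\psi)^2}{(1+\psi)^2},
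\qquad\text{so}\qquad\|\partial_u^2\chi\|_L\le4\tau|u|_\Gamma^2\le\alpha_0|u|_\Gamma^2.
\]
Draw a Poisson variable $n_0$ of mean one, and set $n=n_0\one_{\{n_0\le\ell\}}$. Call the routine $n$ times, independently, and define
\[
m=\sum_{p\le n}w_p,\qquad\Sigma=\sum_{p\le n}\Gamma_p,\qquad r=\sum_{p\le n}[\chi_p]_K.
\]
This is a state of depth $0$, with $|m|\le\ell\theta^2$ and $\Sigma\le\ell\theta^2\Id$.

Up to degree $K$, the symbol of $\EE[\Pi]$ agrees with $\EE\prod_{p\le n}(1+\psi_p)$. With $n_0$ in place of $n$, this expectation is exactly $\exp(\EE\psi)$, the symbol of $Z$. The replacement changes it, in the norm $\|\cdot\|_L$, by at most $\EE[(1+2^{n_0})\one_{\{n_0>\ell\}}]\lp2^{-\ell}$.

It remains to apply Lemma \ref{lem:jet} to both sides, so we check that both weights are $\lp1$. By convexity, $e^{L|x|}\le D^{-1}\sum_p(e^{DLx_p}+e^{-DLx_p})$. Since $\ell\tau\le1/4$, the Laplace transforms of $Z$ and of $m+\Sigma^{1/2}G$ are at most $e$ at every vector of length $DL$. Finally $\|P\|_L\le2$ by \eqref{eq:P}.
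\end{proof}

\begin{lemma}[\bf Adding]\label{lem:add}
Let $\Pi_1$ and $\Pi_2$ be states of depth $i$ with $\Sigma_1,\Sigma_2\le\Id$. Then $(m_1+m_2,\Sigma_1+\Sigma_2,r_1+r_2)$ is a state $\Pi$ of depth $i$. For every regular $F$,
\[
\big|\Pi(F)-(\Pi_1\otimes\Pi_2)\big(F(x_1+x_2)\big)\big|\lp2^{-\ell}.
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:inv} is additive. The polynomials $P_1P_2$ and $[e^{r_1+r_2}]_K$ agree up to degree $K$, and their norms are bounded by \eqref{eq:P}. Apply Lemma \ref{lem:jet} with $Z=0$ to the regular function $\EE F(\,\cdot+m_1+m_2+(\Sigma_1+\Sigma_2)^{1/2}G)$.
\end{proof}

The central step is that Bayes' formula preserves \eqref{eq:inv}, with almost no loss in the constant.

\begin{lemma}[\bf Reading]\label{lem:read}
Let $\Pi$ be a state of depth $i<\ell$. One can sample a vector $\mathsf y$ and compute from it a state $\Pi_{\mathsf y}$ of depth $i+1$, with covariance matrix at most $\Id$, such that
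\[
\Big|\Pi\Big(\int\gamma(y-\cdot)F_y(\cdot)\,dy\Big)-\EE[\Pi_{\mathsf y}(F_{\mathsf y})]\Big|\lp2^{-\ell}
\]
for every measurable family $(F_y)$ of regular functions.
\end{lemma}

\begin{proof}
\textbf{The exact update.} Put $M=(\Id+\Sigma)^{-1}$, $\Sigma'=\Sigma M$ and $m'=m+\Sigma M(y-m)$. For a polynomial $f$, let
\[
\mathcal T_yf(\xi)=\EE f\big(M\xi+M(y-m)+\mathrm iM^{1/2}G\big),\qquad Q_y=\mathcal T_yP.
\]
By symmetry of $G$, the polynomial $Q_y$ is real. We claim that
\begin{equation}\label{eq:bayes}
\Pi\big(\gamma(y-\cdot)F\big)=\gamma_{\Id+\Sigma}(y-m)\,\EE\big[(Q_y(\partial)F)(m'+\Sigma'^{1/2}G)\big].
\end{equation}
For $F(x)=e^{\xi\cdot x}$, the Fourier representation of $\gamma$ turns the left-hand side into
\[
(2\pi)^{-D}\int P(\xi+\mathrm i\eta)\exp\Big(m\cdot(\xi+\mathrm i\eta)+\tfrac12(\xi+\mathrm i\eta)^\top\Sigma(\xi+\mathrm i\eta)-\mathrm i\eta\cdot y-\tfrac12|\eta|^2\Big)d\eta.
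\]
The Gaussian weight in $\eta$ has covariance $M$ and mean $\mathrm iM(m-y+\Sigma\xi)$. Shifting the contour gives $Q_y(\xi)$ times the value of the integral for $P=1$. That value is the usual Kalman expression $\gamma_{\Id+\Sigma}(y-m)\exp(m'\cdot\xi+\frac12\xi^\top\Sigma'\xi)$. So both sides of \eqref{eq:bayes} have the same Fourier transform. They are finite sums of derivatives, of order at most $K$, of finite measures. Hence \eqref{eq:bayes} holds for every regular $F$. Taking $F=1$ gives
\begin{equation}\label{eq:mass}
\int\gamma_{\Id+\Sigma}(y-m)\,Q_y(0)\,dy=1.
\end{equation}

\textbf{Atypical readings.} Let $\omega=M^{1/2}(y-m)$, which is standard Gaussian under $\gamma_{\Id+\Sigma}(y-m)\,dy$. By \eqref{eq:shift}, \eqref{eq:gauss} and Minkowski's inequality,
\begin{equation}\label{eq:T}
\|\mathcal T_yf\|_\rho\le\|f\|_{\rho+|\omega|+\varrho}\qquad\text{if }\deg f\le K.
\end{equation}
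Applying the Cauchy--Schwarz inequality to each homogeneous part of $P$, we obtain
\begin{equation}\label{eq:tail}
\int_{\{|\omega|>\varrho\}}\gamma_{\Id+\Sigma}(y-m)\|Q_y\|_{L_*}dy\le\PP(|G|>\varrho)^{1/2}\|P\|_{L_*+2\varrho}\le2^{1-\ell}.
\end{equation}

\textbf{Typical readings.} Suppose that $|\omega|\le\varrho$. We have $\partial_u\mathcal T_y=\mathcal T_y\partial_{Mu}$. Also $|Mu|_\Sigma\le|u|_{\Sigma'}$, because $M\Sigma M\le\Sigma M$. By \eqref{eq:T}, the three bounds \eqref{eq:P} therefore hold for $Q_y$, with $L_{i+1}$ and $\Sigma'$ in place of $L_i$ and $\Sigma$.

In particular $|Q_y(0)-1|\le2s$, $\|1/Q_y\|_{L_{i+1}}\le e^{3s}$ and $\|\log Q_y\|_{L_{i+1}}\le1$. It follows that
\[
\|\partial_u^2\log Q_y\|_{L_{i+1}}=\Big\|\frac{\partial_u^2Q_y}{Q_y}-\frac{(\partial_uQ_y)^2}{Q_y^2}\Big\|_{L_{i+1}}
\le(e^{5s}+se^{8s})\,\alpha_i|u|_{\Sigma'}^2\le\alpha_{i+1}|u|_{\Sigma'}^2,
\]
since $9s\le1/(5\ell)$. Write
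\[
[\log Q_y]_K=\log Q_y(0)+\mu\cdot\xi+r',
\]
where $r'$ has no terms of degree below $2$. Then $(m'+\mu,\Sigma',r')$ is a state $\Pi_y$ of depth $i+1$, and $\Sigma'\le\Id$.

The symbols $Q_y/Q_y(0)$ and $e^{\mu\cdot\xi}[e^{r'}]_K$ agree up to degree $K$. Their weights are $\lp1$, because $L_{i+1}|\mu|\le1$. Lemma \ref{lem:jet}, applied to $\EE F_y(\,\cdot+m'+\Sigma'^{1/2}G)$, shows that the expectation in \eqref{eq:bayes} with $F=F_y$ equals $Q_y(0)\big(\Pi_y(F_y)+O(2^{-\ell})\big)$.

\textbf{Sampling.} Let $\mathsf y$ have density proportional to $\gamma_{\Id+\Sigma}(y-m)Q_y(0)\one_{\{|\omega|\le\varrho\}}$. This function is nonnegative. By \eqref{eq:mass} and \eqref{eq:tail}, its integral is within $2^{1-\ell}$ of one. We sample it by proposing $y$ from $\mathcal N(m,\Id+\Sigma)$ and accepting with probability $\frac12Q_y(0)\one_{\{|\omega|\le\varrho\}}$, which takes at most four trials on average. The lemma follows by integrating \eqref{eq:bayes} in $y$ and using \eqref{eq:tail} together with $|\Pi_y(F_y)|\le4$.
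\end{proof}

\subsection{Proof of Theorem \ref{thm:sim}}

The simulator keeps one state for each register. It executes \textsc{Load} by Lemma \ref{lem:load} and \textsc{Add} by Lemma \ref{lem:add}. It then produces the reading, and updates the state, by Lemma \ref{lem:read}. The depth of a state is the largest number of readings undergone by a variable in its register, so it never exceeds $\ell$. Every register is read when it is created, so the condition $\Sigma\le\Id$ holds at every addition.

Each operation is a matrix computation, a Gaussian average of a polynomial, an affine substitution, or a product, exponential or logarithm truncated at degree $K$. Its cost is polynomial in $\binom{D+K}{K}$.

Fix the seed and an event concerning the transcript. After $p$ simulated instructions, let $\Pi_1,\dots,\Pi_n$ be the current states. Let $H$ be the function of Lemma \ref{lem:smooth} for the simulated readings. Thus $H$ describes a continuation with true registers. Set
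\[
U_p=(\Pi_1\otimes\dots\otimes\Pi_n)(H),
\]
and keep $U_p$ constant once the program has stopped. Then $U_0$ is the true probability of the event. At the end, $H$ is constant and equal to the indicator of the event, and so is $U_p$. It is therefore enough to prove that
\begin{equation}\label{eq:hybrid}
\big|\EE[U_{p+1}\mid\text{past}]-U_p\big|\lp2^{-\ell},
\end{equation}
and to sum over at most $2^{\ell/2}$ instructions.

Consider the next instruction. Apply the states of all the registers it does not involve to the continuation probability. We obtain a function $F(x)$ of the content $x$ of the new register just before its reading, and a function $F_y(x)$ just after a reading equal to $y$. They satisfy
\[
F(x)=\int\gamma(y-x)F_y(x)\,dy.
\]
These functions are regular. Indeed, their derivatives of order at most $2K$ involve derivatives of $H$ of order $k\le(\ell+1)K\le2\ell^2$. By Lemma \ref{lem:smooth}, these are bounded by $L_*^k$. By \eqref{eq:P}, the product of the norms $\|P\|_{L_*}$ of the other states is at most $(1+\frac1{25\ell})^\ell\le2$.

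For \textsc{Load}, we have $U_p=\EE[F(Z)]$. For \textsc{Add}, $U_p$ is the tensor product of the two states applied to $F(x_1+x_2)$. In both cases, Lemma \ref{lem:load} or Lemma \ref{lem:add} gives $U_p=\EE[\Pi(F)\mid\text{past}]+O(2^{-\ell})$, where $\Pi$ is the new state before its reading. Since $U_{p+1}=\Pi_{\mathsf y}(F_{\mathsf y})$, Lemma \ref{lem:read} gives \eqref{eq:hybrid}. \qed

\section{Complexity of sampling and quadrature}\label{sec:comp}

\subsection{Main results}

\begin{theorem}[\bf Upper bound]\label{thm:upper}
Assume \HL. For $0<\delta\le1/2$ and $0<\eta\le1$,
\[
\comp(\delta)\le\delta^{-2}B(\delta)^2\,\min\Big\{C_d\log^{Ad}(1/\delta),\ C_\eta\,d^{A/\eta}\delta^{-\eta}\Big\}.
\]
Here $C_d$ depends only on $(d,T)$ and $C_\eta$ only on $(\eta,T)$. Under \HC, the factor $B(\delta)^2$ can be removed. In case (b), the constants then also depend on $\kappa$.
\end{theorem}

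\begin{theorem}[\bf Lower bound]\label{thm:lower}
For every $(\nu,g)$, every $d\ge1$ and every $0<\delta\le\min(1/2,T/120)$,
\[
\delta^{-2}+\lambda(100\,\delta)^2\lp\comp(\delta).
\]
This holds even if only the evaluations of the coefficients are counted. Under \HC, the bound $\delta^{-2}\lp\comp(\delta)$ remains valid.
\end{theorem}

\begin{corollary}[\bf The complexity exponent]\label{cor:exp}
For every $(\nu,g)$ and every $d\geq1$, identity \eqref{eq:main} holds under \HL. Under \HC, it holds with right-hand side $2$. If $\lambda(\varepsilon)$ is comparable to $\varepsilon^{-\beta}$ as $\varepsilon\to0$, then under \HL\ the complexity is $\delta^{-2\max(1,\beta)}$ up to a power of $\log(1/\delta)$.
\end{corollary}

\subsection{Joint simulation of two levels}

Fix $J\ge1$ with $2^J\ge d^2$. Put $\ell=80J$, and choose $K$ with $48\le K\le\ell$. In the scheme, use the weight $q=q_{2^{-J}}$ in general and $q=1$ under \HC. Thus $B=B(2^{-J})$ or $B=T$. Write
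\[
\Upsilon=2^{12\ell/K}\Big(J\binom{2d+K}{K}\Big)^A.
\]

\begin{proposition}\label{prop:pair}
For $1\le j\le J$, the pair $(\hX^j,\hX^{j-1})$ can be simulated with total variation error $\lp2^{-4J}$, at expected cost $\lp\Upsilon\,4^jB^2$.
\end{proposition}

\begin{proof}
We describe a program in dimension $D=2d$, with $\theta$ given by \eqref{eq:theta}. Set
\[
R=R_j,\qquad h=TR^2,\qquad\mathbf Z=\big(Z^j/R,\ Z^{j-1}/(2R)\big).
\]

\paragraph{Decomposition of one step.} Let $I$ be a step of level $j$. On $I$, the processes $Y^j$ and $Y^{j-1}$ take constant values $y$ and $y'$. Put
\[
S=1+\max(|y|,|y'|),\qquad\varepsilon=\frac{\theta R}{2S},\qquad\mathbf c(t,z)=\Big(\frac{c(t,y,z)}R,\frac{c(t,y',z)}{2R}\Big).
\]
Define $\mathbf a(t)$ and the $2d\times d$ matrix $\mathbf b(t)$ in the same way. Then $|\mathbf c|\le\theta g/\varepsilon$ and $|\mathbf b|\le2S/R$. Given the past, $\mathbf Z(I)$ is a sum of three independent terms:
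\begin{enumerate}
\item the large jumps $\int_I\int_{\{g>\varepsilon\}}\mathbf c\,dN$;
\item the small jumps $\int_I\int_{\{g\le\varepsilon\}}\mathbf c\,d\widetilde N$;
\item a Gaussian vector with mean $\int_I\mathbf a\,dt-\int_I\int_{\{g>\varepsilon\}}\mathbf c\,d\nu_tdt$ and covariance $\int_I\mathbf b\mathbf b^\top dt+V_0$, where
\[
V_0=\frac{B_I}{dB}\,\mathrm{diag}\big((1+|y|)^2\Id,\ (1+|y'|)^2\Id\big).
\]
\end{enumerate}
The program generates the large jumps itself, from its seed. By \eqref{eq:g}, their mean number is at most $n_1:=\lceil h/\varepsilon^2\rceil\lp S^2\theta^{-2}$.

The second term is a sum of $n_1$ independent elementary variables of jump type. To see this, take $\sigma=g/\varepsilon$ and $v=\varepsilon\mathbf c/g$. Draw $(t,z)$ from the subprobability measure $n_1^{-1}\sigma^2\one_{\{g\le\varepsilon\}}\nu_t(dz)dt$ on $I\times E$, and take $(\sigma,v)=(1,0)$ with the remaining probability.

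\paragraph{The Gaussian term.} Let $U$ be uniform on $I$. The matrix $\widehat V=h\,\mathbf b\mathbf b^\top(U)+V_0$ is an unbiased estimator of the covariance, and $\widehat V\le(4T+1)S^2\Id$. Write $|x|_*^2=x^\top\widehat V^{-1}x$. We construct below an unbiased estimator $\widehat m$ of the mean, with a known bound $|\widehat m|_*^2\le\Xi$. The third term is then a sum of
\[
n_2=\big\lceil\theta^{-2}\max\big(\Xi,(4T+1)S^2\big)\big\rceil
\]
independent elementary variables of Gaussian type, with $(w,\Gamma)=(\widehat m,\widehat V)/n_2$.

\emph{General case.} Let $p$ be the mass of $g\one_{\{g>\varepsilon\}}\nu_t(dz)dt$ on $I\times E$, and draw $(t,z)$ from its normalisation. Set
\[
\widehat m=h\,\mathbf a(U)-p\,\mathbf c(t,z)/g(t,z),
\]
omitting the last term if $p=0$. By \eqref{eq:q}, $h+p\le\int_Iq_\varepsilon\le2SB_I/\theta$. Since $\widehat V\ge V_0$,
\[
|\widehat m|_*^2\le\frac{2(h+p)^2}{R^2}\,\frac{dB}{B_I}\le\frac{8dS^2BB_I}{\theta^2R^2}=:\Xi.
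\]

\emph{Case \HC(a).} The program subtracts the compensator from the large jumps itself. Then $\widehat m=h\,\mathbf a(U)$ is enough. Since $B_I/B=R^2$, we can take $\Xi=2dT^2$.

\emph{Case \HC(b).} Let $p(t)=\int_{\{g>\varepsilon\}}g\,d\nu_t\le1/\varepsilon$. Draw $z$ from the normalisation of $g\one_{\{g>\varepsilon\}}\nu_U$, and set
\[
\widehat m=h\,\mathbf a(U)-h\,p(U)\,\mathbf c(U,z)/g(U,z).
\]
Suppose that $S=1+|y|$; otherwise exchange the roles of $y$ and $y'$. By hypothesis, $c(U,y',z)=b(U,y')u$ for some $u$ with $|u|\le\sqrt\kappa\,g$. The vector $\mathbf c-\mathbf bu$ is supported on the first block, where $V_0=R^2S^2d^{-1}\Id$. Its length is at most $(1+\sqrt\kappa)g|y-y'|/R$. Also $|\mathbf bu|_*^2\le|u|^2/h$. So we can take
\[
\Xi\lp d+\frac h{\varepsilon^2}+\frac{h^2}{\varepsilon^2}\,\frac{d|y-y'|^2}{R^4S^2}\lp\frac d{\theta^2}\Big(S^2+\frac{|y-y'|^2}{R^2}\Big).
\]

\paragraph{The program.} In each step, load the $n_1+n_2$ elementary variables and add them, depth first, along a balanced binary tree. This leaves one register for the step. Whenever the registers of both halves of a dyadic interval are present, add them.

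For each dyadic interval $I$ made of steps, take the reading of its register and add the terms that the program generated itself on $I$. The result is $\mathbf Z(I)$ plus an independent standard Gaussian vector, which we identify with $(G^j_I,G^{j-1}_I)$. By \eqref{eq:readings}, the program knows $y$ and $y'$ at the start of each step. Since $\varepsilon\le R$, it also knows all the jumps that appear in $\hX^j$ and $\hX^{j-1}$. Its transcript therefore determines a pair of paths with exactly the law of $(\hX^j,\hX^{j-1})$.

\paragraph{Stopping and cost.} Let $\mathsf N$ be the total number of instructions and large jumps. By Lemma \ref{lem:strong}, $\EE\max S^2\lp d$, and the sum of $\EE|y-y'|^2$ over the steps is $\lp dJ^2$. In all three cases,
\[
\EE\mathsf N\lp d^2J^2\theta^{-4}4^jB^2\lp d^{22}J^{26}\,2^{12\ell/K}\,4^jB^2.
\]
Before each step, stop the program and return two zero paths if that step would bring the count above $2^{\ell/2}$. The stopped program is admissible. Indeed, the number of registers and the number of readings of a variable are both at most $\ell/2+2J+2\le\ell$.

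We have $d^2\le2^J$, $B\lp2^J$ and $12\ell/K\le\ell/4$. By Markov's inequality, the probability of stopping is
\[
\lp J^{26}2^{15J-\ell/4}=J^{26}2^{-5J}\lp2^{-4J}.
\]
Theorem \ref{thm:sim} simulates the stopped program with a further error $\lp2^{-\ell/2}$. The stopped count is at most $2^{\ell/2}$, so its mean under the simulation exceeds $\EE\mathsf N$ by at most a constant. Sorting the jumps and forming the sums \eqref{eq:readings} cost a factor $\lp dJ$. This proves the cost bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\paragraph{Quadrature.} Put $\hX^{-1}=0$ and $\Delta_j=\Phi(\hX^j)-\Phi(\hX^{j-1})$ for $0\le j\le J$. By Lemma \ref{lem:strong}, $\EE\Delta_j^2\lp d^2(j+1)^24^{-j}$. Simulate $\Delta_j$ by Proposition \ref{prop:pair}, using the pair of level $1$ for $\Delta_0$. Let $\widetilde\Delta_j$ be the result, clipped to $[-2^J,2^J]$. Then
\[
|\EE\widetilde\Delta_j-\EE\Delta_j|\lp2^{-J}\EE\Delta_j^2+2^{-3J},\qquad\EE\widetilde\Delta_j^2\lp\EE\Delta_j^2+2^{-2J}.
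\]
The estimator is $\Phi(0)$ plus the sum, over $j$, of the average of $4^{J-j}$ copies of $\widetilde\Delta_j$, all independent. Its bias is $\lp d^2J2^{-J}$ and its variance is $\lp d^2J^34^{-J}$. Its expected cost is $\lp J\,\Upsilon\,4^JB^2$.

\paragraph{Sampling.} Simulate $\hX^J$, and replace the result by the zero path if its norm exceeds $2^J$. The $\mathcal W_1$-distance to $X$ is
\[
\lp\EE\|X-\hX^J\|_\infty+2^{-J}\EE\|\hX^J\|_\infty^2+2^J2^{-4J}\lp d^2J2^{-J}.
\]

\paragraph{Choice of the parameters.} Both errors are at most $Cd^2J^22^{-J}$ for some $1\le C\lp1$. Let $J\ge1$ be the least integer for which this is at most $\delta$. Then
\[
d^2\le2^J\lp d^2J^2/\delta,\qquad J\lp\log(d/\delta),
\]
and $B(2^{-J})\le2^J\delta\,B(\delta)$ by \eqref{eq:q}.

The choice $K=\ell$ gives $\Upsilon\lp(\ell+1)^{Ad}$, which proves the first bound. The choice $K=\min(\ell,\lceil2000/\eta\rceil)$ gives $2^{12\ell/K}\lp2^{\eta J/2}$ and $\binom{2d+K}K\le(2d+1)^K$, which proves the second. Under \HC\ we have $B=T$ throughout. \qed

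\subsection{Proof of Theorem \ref{thm:lower}}

We take $x_0=0$ and $b=0$, and use only the first coordinate. In the examples below, $\Phi(X)$ is almost surely constant once the coefficients are fixed. An algorithm of accuracy $\delta$ for either task therefore estimates this constant with mean absolute error at most $\delta$. For a sampler, apply $\Phi$ to its output.

\paragraph{Reduction to a test.} We use the classical comparison of two Bernoulli priors. Divide an atomless finite measure space into many cells of equal mass. Let $\mathcal U$ be the union of cells chosen independently, with probability $\frac12$ under the first prior and $\frac12+\Delta$ under the second, where $0<\Delta\le\frac14$. Suppose that:
\begin{itemize}
\item an evaluation of the coefficients reveals at most whether one cell belongs to $\mathcal U$;
\item as the number of cells grows, with probability tending to one, $\Phi(X)>10\delta$ under the first prior and $\Phi(X)<-10\delta$ under the second.
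\end{itemize}
Consider an algorithm that makes at most $n$ evaluations on average, and stop it if it asks for more than $20n$. By Markov's inequality, the sign of its estimate identifies the prior with error probability at most $\frac1{10}+\frac1{20}+o(1)\le\frac15$. The two laws of its observations are therefore at total variation distance at least $\frac35$.

Each newly queried cell contributes at most $4\Delta^2$ to the relative entropy of the second law with respect to the first. The total is at most $80n\Delta^2$, so Pinsker's inequality gives
\begin{equation}\label{eq:test}
n\ge\frac1{120\,\Delta^2}.
\end{equation}

\paragraph{The bound $\delta^{-2}$.} Use Lebesgue measure on $[0,T]$, and take
\[
c=0,\qquad a(t,x)=\one_{\mathcal U}(t),\qquad\Delta=30\delta/T,\qquad\Phi(x)=T/2+15\delta-x_T.
\]
Then $\Phi(X)$ tends in probability to $15\delta$ under the first prior and to $-15\delta$ under the second. So \eqref{eq:test} gives $\delta^{-2}\lp n$. This example satisfies both cases of \HC.

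\paragraph{The bound $\lambda(100\delta)^2$.} Set $\varepsilon=100\delta$ and $\lambda=\lambda(\varepsilon)$. By the previous bound, we may assume that $\lambda\ge2$. Let $\pi$ be the restriction of $\nu_t(dz)dt$ to $\{g>\varepsilon\}$. It is atomless and has mass $\lambda$. Take $a=0$ and
\[
c(t,x,z)=\varepsilon\one_{\mathcal U}(t,z),\qquad\Delta=\frac1{2\lambda},\qquad
\Phi(x)=\frac\varepsilon{2\pi_0}\cos\Big(2\pi_0\Big(\frac{x_T}\varepsilon+\frac\lambda2\Big)\Big),
\]
where $\pi_0=3.14\ldots$ is the circle constant. These data satisfy \HL, and $\Phi$ is $1$-Lipschitz. We have $X_T=\varepsilon\big(N(\mathcal U)-\pi(\mathcal U)\big)$, and $N(\mathcal U)$ is an integer. Hence
\[
\Phi(X)=\frac\varepsilon{2\pi_0}\cos\Big(2\pi_0\Big(\pi(\mathcal U)-\frac\lambda2\Big)\Big).
\]
The mass $\pi(\mathcal U)$ tends in probability to $\lambda/2$ under the first prior and to $(\lambda+1)/2$ under the second. So $\Phi(X)$ tends to $\pm\varepsilon/(2\pi_0)$, and $\varepsilon/(2\pi_0)>15\delta$. Inequality \eqref{eq:test} gives $n\ge\lambda^2/30$. \qed

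\medskip
If $\nu_t=\nu$ is atomless and $g$ does not depend on time, the cells can be chosen in the mark space alone. The hard process is then a multiple of a compensated Poisson process of constant rate.

\subsection{Proof of Corollary \ref{cor:exp}}

The lower bounds follow from Theorem \ref{thm:lower} and the definition of $\beta$. Under \HC, the upper bound follows directly from Theorem \ref{thm:upper}. In general,
\[
B(\delta)=T+\frac2\delta\int_0^\delta u\lambda(u)\,du+\int_\delta^\infty\lambda(u)\,du.
\]
If $\beta<2$, this formula and \eqref{eq:q} give $B(\delta)=O(\delta^{1-\alpha})$ for every $\alpha\in(\max(1,\beta),2)$. If $\beta=2$, use $B(\delta)\le T(1+1/\delta)$. Theorem \ref{thm:upper} now gives \eqref{eq:main}.

If $\lambda(\varepsilon)$ is comparable to $\varepsilon^{-\beta}$, then $\beta<2$ by \eqref{eq:g}. The same formula bounds $B(\delta)$ by a multiple of $1$, $\log(1/\delta)$ or $\delta^{1-\beta}$, according as $\beta<1$, $\beta=1$ or $\beta>1$. \qed

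\section{Concluding remarks}

The two integrals required by the scheme of \cite{bm} play different roles. The variance of the small jumps need never be computed. The compensator of the large jumps can fix the position of a lattice on which the process lives, and learning that position is what costs $\delta^{-2\beta}$. The lower bound uses coefficients with no regularity in $(t,z)$, so it does not apply to classes in which this compensator can be integrated cheaply.

Our results are asymptotic statements in the real number model. The constant $\theta$ in \eqref{eq:theta} is far too small for practical use, and we have not implemented the algorithm. It would be useful to know how the signed filter performs with a low degree $K$ and a moderate $\theta$. The optimal power of the logarithm in Theorem \ref{thm:upper} also remains open.

\appendix
\section{Appendix: proof of Lemma \ref{lem:strong}}\label{app}

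Drop the index $j$. Put $h=TR^2$, $S_k=1+|y_k|$ and $\zeta_k=y_k-Z_{t_k}$. Each $\zeta_k$ is a centred Gaussian vector with covariance at most $(2j+1)R^2\Id$, and there are $4^j+1$ of them. Hence
\[
\EE\max_k|\zeta_k|^2\lp d(j+1)^2R^2\lp d.
\]
By linear growth, \eqref{eq:g} and Doob's inequality,
\[
\EE\sup_{s\le t}|Z_s|^2\lp1+\int_0^t\Big(1+\frac{q(s)}B\Big)\Big(d+\EE\sup_{u\le s}|Z_u|^2\Big)ds.
\]
The left-hand side is finite, by induction on the steps. Since $\int_0^Tq/B=1$, Gronwall's lemma gives $\EE\max_kS_k^2\lp d$.

Let $\mathcal E(t)=\EE\sup_{s\le t}|X_s-Z_s|^2$. For $s\in(t_k,t_{k+1}]$ we have $\EE|X_s-X_{t_k}|^2\lp h$. Therefore
\[
\EE|X_s-Y_s|^2\lp\mathcal E(s)+d(j+1)^2R^2,\qquad\mathcal E(t)\lp\int_0^t\EE|X_s-Y_s|^2ds+dR^2,
\]
where the last term comes from the integral against $W^j$. Gronwall's lemma gives $\mathcal E(T)\lp d(j+1)^2R^2$, and the second assertion follows.

For $t\in[t_k,t_{k+1})$, the process $Z_t-\hX_t+\zeta_k$ is the sum of a drift and a martingale started at time $t_k$. The drift, which includes the compensator of the jumps with $g>R$, is at most $S_k(h+h/R)\lp RS_k$.

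Divide the $i$-th coordinate of the martingale by $RS_k$, and let $\vartheta_{k,i}$ be the supremum of its absolute value over the step. The normalised martingale has jumps of size at most $1$ and predictable variation at most $2T+1$. Bernstein's inequality for martingales gives
\[
\PP(\vartheta_{k,i}>u\mid\text{past up to }t_k)\le2\exp\Big(-\frac{u^2}{4T+2+2u/3}\Big)\lp e^{-u}.
\]
With $u=4(j+1)$,
\[
\EE\max_kS_k^2\vartheta_{k,i}^2\le u^2\,\EE\max_kS_k^2+\sum_k\EE\big[S_k^2\vartheta_{k,i}^2\one_{\{\vartheta_{k,i}>u\}}\big]\lp d(j+1)^2.
\]
Summing over the $d$ coordinates gives $\EE\|Z-\hX\|_\infty^2\lp d^2(j+1)^2R^2$. Together with the bound on $\mathcal E(T)$, this proves the last assertion. \qed

\end{document}
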